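\documentclass[aps,pra,twocolumn,notitlepage,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\mat}[1]{\mathrm{#1}}
\newcommand{\est}[1]{\breve{#1}}
\newcommand{\T}{\mat{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dw}{\frac{d\omega}{2\pi}}

\begin{document}

\title{Ultimate precision of simultaneous retrodiction in multi-mode optomechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many oscillators can be read out through one optical cavity, but their signals take time to separate, and thermal noise degrades the state in the meantime.
Matched filters applied to a coherent probe are known to approach the Standard Quantum Limit (SQL) when the oscillators are well resolved.
In this work, we find the optimum over all measurements, allowing any probe state, feedback, quantum memory, and detector.
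We derive a closed-form bound on the imprecision for any number of oscillators with arbitrary frequencies, linewidths, couplings, and temperatures.
For high-frequency oscillators, the bound is approached for all modes at once using a squeezed probe and homodyne detection.
At a common temperature, the shared cavity is equivalent to an explicit multi-mode attenuator, which also determines the best simultaneous estimates beyond the SQL.
For two equally damped oscillators at zero temperature, the excess noise above the SQL is at most half that of the optimized coherent probe, and the advantage is unbounded for unequal couplings.
Finally, we obtain the asymptotically exact trade-off between the number of oscillators, the bandwidth they occupy, and the precision of their retrodiction.
\end{abstract}

\maketitle

Mechanical resonators and trapped atomic ensembles often have many long-lived modes but only one port through which they can be observed~\cite{Aspelmeyer}.
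When these modes share an optical cavity, the light responds to a single collective displacement, and individual modes are told apart by their frequencies.
This takes time, during which every mode exchanges energy with its environment.
The amount of a many-body state that survives this competition decides how far shared readout can be scaled.

Inferring a past state from a later measurement record is known as retrodiction~\cite{Gammelmark,Rossi}.
Kohler, Gerber, Deist, and Stamper-Kurn constructed optimal linear filters for $N$ oscillators monitored by a constant, resonant, coherent probe~\cite{Kohler}.
They showed that one oscillator can be retrodicted at the Standard Quantum Limit (SQL), and found numerically that two oscillators approach it when their splitting is many linewidths.
They left open how several modes might be measured simultaneously beyond the SQL.

Other measurement schemes have been analyzed individually.
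A time-dependent homodyne phase gives sub-SQL estimates for a test mass~\cite{Miao}, modulated coupling allows tomography of oscillator networks~\cite{Moore}, and sideband driving transfers a mechanical state to the field~\cite{Palomaki}.
Lammers and Hammerer gave a general Gaussian theory of retrodiction and applied it to resonant and detuned drives~\cite{Lammers}.
Multi-mode filters have been used in experiments~\cite{Meng,Huang}, and recent work combines forward and backward filters to verify conditional states~\cite{Hatakeyama,Sakai}.
To our knowledge, the best precision for $N$ modes, over all possible measurements, has not been determined.

In this work, we determine that precision.
Its origin can be illustrated with two oscillators split by a frequency $\delta$.
The cavity sees one `bright' combination of them immediately, while the orthogonal `dark' combination is revealed only as it rotates into the bright one.
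A weak coherent probe collects this signal slowly, and a strong one buries it in backaction.
That compromise belongs to the probe and can be removed.
The thermal noise that enters during the rotation cannot.

We quantify precision by the variance $\Delta n_j$ that a measurement adds to the quadratures of oscillator $j$, averaged over position and momentum, as in Ref.~\cite{Kohler}.
The SQL is $\Delta n_j=1/2$.

\subsection{Summary of main results}

In Sec.~\ref{sec:model}, we define a general measurement protocol and identify the operators that it can access.
Sec.~\ref{sec:filters} solves the associated filtering problem in closed form.

The central result is derived in Sec.~\ref{sec:limit}.
For oscillators with frequencies $\omega_j$, linewidths $\Gamma_j$, couplings $g_j$, and bath occupations $\nu_j$, every unbiased protocol satisfies
\begin{align}
\label{eq:main}
\Delta n_j \ge \Delta n_j^{\min} = \frac12+(\nu_j+1)\bigl(\Pi_j e^{H_j}-1\bigr),
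\end{align}
where, in terms of the lineshapes $L_j(\omega)=\Gamma_j/[(\omega-\omega_j)^2+\Gamma_j^2/4]$,
\begin{align}
\label{eq:Pi}
\Pi_j&=\prod_{k\ne j}\left[1+\frac{\Gamma_j\Gamma_k}{(\omega_j-\omega_k)^2+(\Gamma_j-\Gamma_k)^2/4}\right],\\
\label{eq:H}
H_j&=\int\dw\,L_j\ln\frac{\sum_k(\nu_k+1)g_k^2L_k}{(\nu_j+1)g_j^2L_j}.
\end{align}

In Sec.~\ref{sec:channel}, we show that at a common temperature every protocol acts on the output of one fixed $N$-mode attenuator, whatever the initial state.
This yields the complete set of allowed noise covariances, including those beyond the SQL.

These bounds require no rotating-wave approximation in the optomechanical coupling.
Sec.~\ref{sec:attain} shows that they are approached, for all oscillators simultaneously, in the \emph{narrow-band limit}, where the mean oscillator frequency is large compared with the splittings and linewidths.

In Sec.~\ref{sec:two}, we compare with existing schemes for two oscillators.
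We derive the optimal cooperativity found numerically in Ref.~\cite{Kohler} and show that, at zero temperature, the resulting excess noise is at least twice the minimum.
Passive state transfer also falls short, for any pulse shape.

Sec.~\ref{sec:many} treats $N$ oscillators of linewidth $\Gamma$ in a band of width $W$.
For large $N$, the smallest mean imprecision is an explicit function of $\Lambda=2\pi N\Gamma/W$, and a uniform frequency comb is optimal.
We conclude in Sec.~\ref{sec:conclusion}.

Vectors are written in bold and matrices in Roman type.
A breve marks an estimator, and $\Delta\hat O=\hat O-\langle\hat O\rangle$.
Frequency integrals extend over the real line.

\section{General optomechanical measurement}
\label{sec:model}

Consider $N$ oscillators coupled to an apparatus through one collective displacement,
\begin{align}
\label{eq:ham}
\mathcal H&=\sum_j\hbar\omega_j\hat a_j^\dagger\hat a_j+\hbar\hat F\hat x+\mathcal H_\text{app}(t),\\
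\hat x&=\sum_j g_j(\hat a_j+\hat a_j^\dagger),
\end{align}
with $\omega_j,g_j>0$.
For a cavity, $\hat F$ is the photon number.
As in Ref.~\cite{Kohler}, oscillator $j$ is damped at rate $\Gamma_j>0$ by an independent Markovian thermal bath, with $[\hat\eta_j(t),\hat\eta_j^\dagger(t')]=\delta(t-t')$ and $\langle\hat\eta_j(t)\hat\eta_j^\dagger(t')\rangle=(\nu_j+1)\delta(t-t')$.
We assume that the complex rates $s_j=\Gamma_j/2+i\omega_j$ are distinct, since otherwise some mode is never visible.

A \emph{protocol} is any choice of the apparatus, its initial state, the operator $\hat F$, the Hamiltonian $\mathcal H_\text{app}(t)$, and the final measurement.
Intermediate measurements and feedback are included by representing them unitarily within the apparatus.
The only restrictions are that the oscillators, baths, and apparatus are mutually uncorrelated at $t=0$, and that the apparatus cannot observe the baths.

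\subsection{Accessible operators}

Without the apparatus, the oscillators evolve as
\begin{align}
\hat a_j^0(t)=e^{-s_jt}\hat a_j+\sqrt{\Gamma_j}\int_0^t dt'\,e^{-s_j(t-t')}\hat\eta_j(t'),
\end{align}
where $\hat a_j$ now denotes the initial amplitude.
Define
\begin{align}
\hat b(t)=\sum_jg_j\hat a_j^0(t),\qquad \hat x^0(t)=\hat b(t)+\hat b^\dagger(t).
\end{align}
In the interaction picture, the propagator of any protocol is the time-ordered exponential of $-i\hat F(t)\hat x^0(t)$.
Every measurement outcome is therefore a function of apparatus operators and of $\hat b(t)$ and $\hat b^\dagger(t)$ for $t\ge0$.
An analogous statement underlies measurement theory for quantum fields~\cite{Fewster}.

We call a linear combination $\hat R$ of the $\hat a_j$ and $\hat\eta_j(t)$ \emph{hidden} if $[\hat b(t),\hat R^\dagger]=0$ for all $t\ge0$.
A hidden operator and its adjoint commute with every outcome of every protocol.

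The accessible linear operators are $\hat b[u]=\int_0^\infty dt\,u(t)\hat b(t)$, for complex filters $u$.
With the Laplace transform $\tilde u(s)=\int_0^\infty dt\,u(t)e^{-st}$, they satisfy
\begin{align}
\label{eq:overlap}
[\hat b[u],\hat a_j^\dagger]&=g_j\tilde u(s_j),\\
\label{eq:norm}
[\hat b[u],\hat b[u']^\dagger]&=\int\dw\,w(\omega)\,\tilde u(i\omega)\tilde u'(i\omega)^*,
\end{align}
where $w=\sum_jg_j^2L_j$.
The second relation follows from
\begin{align}
\label{eq:comm}
[\hat a_j^0(t),\hat a_j^{0\dagger}(t')]=\int\dw\,L_j(\omega)e^{-i\omega(t-t')}.
\end{align}
We take $u$ smooth with compact support in $t>0$, and also admit limits in the norm defined by Eq.~\eqref{eq:norm}.

\section{Optimal filter modes}
\label{sec:filters}

Each optimization below minimizes $\int\dw S|\tilde u|^2$, for a bounded rational spectrum $S(\omega)>0$, with the overlaps $g_k\tilde u(s_k)$ held fixed.
We solve this problem once, by the standard method of spectral factorization~\cite{Kailath,Miao}.

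Write $S(\omega)=|h(i\omega)|^2$, where the rational function $h$ has no zeros or poles in $\Re s\ge0$, and define $y(t)$ by $\tilde y=h\tilde u$.
Then
\begin{align}
\label{eq:white}
\int\dw S|\tilde u|^2=\|y\|^2,\qquad g_k\tilde u(s_k)=\int_0^\infty dt\,y\,\phi_k,
\end{align}
with the wave packets $\phi_k(t)=g_ke^{-s_kt}/h(s_k)$.

The functions $y$ obtained in this way are dense in $L^2(0,\infty)$.
Indeed, $1/h$ is a polynomial plus a stable causal filter, so any smooth $y$ with compact support in $t>0$ comes from a smooth, exponentially decaying $u$.
Since $h$ is bounded, truncating this $u$ at late times changes $y$ arbitrarily little.

The Gram matrix of the wave packets,
\begin{align}
\label{eq:T}
\T_{jk}=\int_0^\infty dt\,\phi_j^*\phi_k=\frac{g_jg_k}{h(s_j)^*h(s_k)\,(s_j^*+s_k)},
\end{align}
is positive definite because the $s_j$ are distinct.
The function of least norm with overlaps $g_k\tilde u(s_k)=\delta_{jk}$ lies in the span of the $\phi_k^*$, so it is
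\begin{align}
\label{eq:filter}
y_j=\sum_k(\T^{-1})_{jk}\phi_k^*,\qquad \|y_j\|^2=(\T^{-1})_{jj}.
\end{align}

Two identities make this explicit.
First, Cauchy's determinant formula applied to Eq.~\eqref{eq:T} gives
\begin{align}
(\T^{-1})_{jj}\T_{jj}=\prod_{k\ne j}\frac{|s_j+s_k^*|^2}{|s_j-s_k|^2}=\Pi_j.
\end{align}
Second, $L_j/2\pi$ is the Poisson kernel of the right half-plane at the point $s_j$.
Writing $\E_j[f]=\int\dw L_jf$, we have $\ln|h(s_j)|^2=\E_j[\ln S]$, and in particular $\E_j[\ln L_j]=-\ln\Gamma_j$.
Therefore
\begin{align}
\label{eq:diag}
\frac{(\T^{-1})_{jj}}{\Pi_j}=\frac1{\T_{jj}}=\frac{\Gamma_j|h(s_j)|^2}{g_j^2}=\exp\E_j\Bigl[\ln\frac{S}{g_j^2L_j}\Bigr].
\end{align}

\section{Quantum limit for simultaneous retrodiction}
\label{sec:limit}

Let a protocol return estimates $\est X_j$ and $\est P_j$, combined as $\est a_j=(\est X_j+i\est P_j)/\sqrt2$.
We call it unbiased if $\langle\est a_j\rangle=\alpha_j$ for every coherent initial state $|\bm\alpha\rangle$.
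As usual for Cram\'er--Rao bounds, we assume that the variance is locally bounded in $\bm\alpha$, so that the mean can be differentiated.
The imprecision is
\begin{align}
\Delta n_j=\langle|\est a_j-\alpha_j|^2\rangle-\tfrac12,
\end{align}
evaluated on any coherent state.
For linear protocols, including all those constructed below, the added noise is the same for every initial state.

We first find the best accessible linear operator.
If $g_k\tilde u(s_k)=\delta_{jk}$, then $\hat b[u]=\hat a_j+\sum_k\hat W_k$, where $\hat W_k$ is linear in $\hat\eta_k$.
Applying Eq.~\eqref{eq:comm} to each oscillator separately gives
\begin{align}
\label{eq:W}
[\hat W_k,\hat W_k^\dagger]=g_k^2\int\dw L_k|\tilde u|^2-\delta_{jk}.
\end{align}
Since $\langle\hat W_k\hat W_k^\dagger\rangle=(\nu_k+1)[\hat W_k,\hat W_k^\dagger]$, a coherent initial state has
\begin{align}
\langle\Delta\hat b[u]\,\Delta\hat b[u]^\dagger\rangle=1+\int\dw\,w_+|\tilde u|^2-(\nu_j+1),
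\end{align}
with $w_+=\sum_k(\nu_k+1)g_k^2L_k$.
Let $\hat Y_j$ be the minimizer, given by Eq.~\eqref{eq:filter} with $S=w_+$.
By Eq.~\eqref{eq:diag}, the minimum of the integral is $(\nu_j+1)\Pi_je^{H_j}$, so
\begin{align}
\label{eq:Yvar}
\langle\Delta\hat Y_j\Delta\hat Y_j^\dagger\rangle=\Delta n_j^{\min}+\tfrac12 .
\end{align}

We now show that no protocol, linear or not, does better.
The argument is that of the right-logarithmic-derivative bound~\cite{YuenLax,Holevo}, restricted to the accessible operators.
For coherent oscillators and thermal baths, any operator $\hat O$ satisfies
\begin{align}
\label{eq:gauss1}
\langle\hat O\,\Delta\hat a_k^\dagger\rangle&=\langle[\hat O,\hat a_k^\dagger]\rangle=\partial\langle\hat O\rangle/\partial\alpha_k,\\
\label{eq:gauss2}
\langle\hat O\,\hat\eta_k^\dagger(t)\rangle&=(\nu_k+1)\langle[\hat O,\hat\eta_k^\dagger(t)]\rangle.
\end{align}
Writing $\hat Y_j=\hat a_j+\sum_k\hat W_k$ and $\hat Y_j'=\hat a_j+\sum_k(\nu_k+1)\hat W_k$, we obtain
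\begin{align}
\label{eq:dual}
\langle\hat O\,\Delta\hat Y_j^\dagger\rangle=\langle[\hat O,\hat Y_j'^\dagger]\rangle.
\end{align}

Because $\hat Y_j$ is a minimizer, $\langle\hat b[u]\Delta\hat Y_j^\dagger\rangle=0$ for every $u$ whose $N$ overlaps vanish.
By Eq.~\eqref{eq:dual}, the linear functional $u\mapsto[\hat b[u],\hat Y_j'^\dagger]$ is then a combination of the $N$ functionals in Eq.~\eqref{eq:overlap}.
Equivalently, $\hat Y_j'-\sum_kc_k^*\hat a_k$ is hidden for some constants $c_k$.

Both $\est a_j$ and $\hat Y_j$ commute with hidden operators and their adjoints, and both have mean $\alpha_j$.
Eqs.~\eqref{eq:gauss1} and \eqref{eq:dual} thus give
\begin{align}
\langle\Delta\est a_j\,\Delta\hat Y_j^\dagger\rangle=c_j=\langle\Delta\hat Y_j\Delta\hat Y_j^\dagger\rangle.
\end{align}
The Cauchy--Schwarz inequality now implies $\langle|\Delta\est a_j|^2\rangle\ge\langle\Delta\hat Y_j\Delta\hat Y_j^\dagger\rangle$.
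Together with Eq.~\eqref{eq:Yvar}, this proves Eq.~\eqref{eq:main}.

For one oscillator, $\Pi_1=1$ and $H_1=0$, and we recover the SQL at any temperature.
For $N\ge2$, the bound lies strictly above it.
The factor $e^{H_j}$ is the cost of the other oscillators' noise, and $\Pi_j$ is the cost of not knowing their initial amplitudes.

\section{Equivalent attenuator and estimates beyond the SQL}
\label{sec:channel}

A stronger statement holds when all baths have the same occupation $\nu$.
From here on, $\T$ denotes Eq.~\eqref{eq:T} for $S=w$, so that
\begin{align}
\label{eq:common}
\Delta n_j^{\min}=\tfrac12+(\nu+1)\bigl[(\T^{-1})_{jj}-1\bigr].
\end{align}

Relabel the accessible operators as $\hat e[y]=\hat b[u]$, with $\tilde y=h\tilde u$.
By Eqs.~\eqref{eq:norm} and \eqref{eq:white}, they form a single bosonic field with
\begin{align}
[\hat e[y],\hat e[y']^\dagger]=\int dt\,yy'^*,\qquad[\hat e[y],\hat a_k^\dagger]=\int dt\,y\phi_k.
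\end{align}
The operators $\hat A_j=\sum_k(\T^{-1/2})_{jk}\hat e[\phi_k^*]$ are $N$ canonical modes, with $[\hat A_j,\hat a_k^\dagger]=(\T^{1/2})_{jk}$.
The remainder $\hat{\bm A}-\T^{1/2}\hat{\bm a}$ contains only bath operators and has commutator matrix $1-\T$.
Hence $\T\le1$, and
\begin{align}
\label{eq:atten}
\hat{\bm A}=\T^{1/2}\hat{\bm a}+(1-\T)^{1/2}\hat{\bm v}
\end{align}
for $N$ orthonormal bath modes $\hat{\bm v}$.
This defines a thermal attenuator $\mathcal E$ with transmissivity matrix $\T$.

All other modes of the field have $\int y\phi_k=0$.
They consist of bath operators alone and are orthogonal to the bath part of $\hat{\bm A}$.
A thermal state of uniform occupation factorizes over any orthogonal set of modes, so these modes are thermal and independent of $\hat{\bm A}$.

It follows that \emph{for any initial state $\rho$, every protocol can be reproduced by an operation on $\mathcal E(\rho)$ that does not depend on $\rho$}.
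This includes non-Gaussian states and states entangled with a reference.
Sec.~\ref{sec:attain} shows the converse, that $\mathcal E(\rho)$ itself can be extracted in the narrow-band limit.
The eigenvalues $\tau_1\ge\dots\ge\tau_N$ of $\T$ are the transmissivities of its eigenmodes.
The bright mode $\hat b(0)$ is accessible without noise, so $\tau_1=1$.

Now consider unbiased estimates of any linearly independent quadratures $\hat Q_m=\sum_j(\mat U_{jm}^*\hat a_j+\text{h.c.})/\sqrt2$, specified by a complex matrix $\mat U$.
Their added covariance $\mat V=\operatorname{cov}[\est{\bm Q}]-\operatorname{cov}[\hat{\bm Q}]$, again evaluated on coherent states, must satisfy the Hermitian matrix inequality
\begin{multline}
\label{eq:region}
\mat V\ge(\nu+\tfrac12)\Re\bigl[\mat U^\dagger(\T^{-1}-1)\mat U\bigr]\\
+\tfrac i2\Im\bigl[\mat U^\dagger\T^{-1}\mat U\bigr],
\end{multline}
where $\Re$ and $\Im$ act on each entry.

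To see this, form $\hat Q_m'$ by replacing $\hat{\bm a}$ with $\hat{\bm Y}=\T^{-1/2}\hat{\bm A}$ in $\hat Q_m$.
The state $\mathcal E(|\bm\alpha\rangle\langle\bm\alpha|)$ is a displaced thermal state, and $\T$ is invertible.
By Eq.~\eqref{eq:gauss2} and its adjoint, applied to each eigenmode, $\langle\hat O\,\Delta\hat Q'_m\rangle$ is a fixed combination of derivatives of $\langle\hat O\rangle$ with respect to $\bm\alpha$ and $\bm\alpha^*$.
The difference $\est Q_l-\hat Q'_l$ has zero mean for all $\bm\alpha$, so it is uncorrelated with every $\hat Q'_m$.
Therefore $\operatorname{cov}[\est{\bm Q}]\ge\langle\Delta\hat{\bm Q}'\Delta\hat{\bm Q}'^{\mathsf T}\rangle$, and evaluating the right side with Eq.~\eqref{eq:atten} gives Eq.~\eqref{eq:region}.

In particular, if one quadrature is chosen from each eigenmode, the commutator term vanishes and the bounds are
\begin{align}
\label{eq:subSQL}
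\mat V_{nn}\ge(\nu+\tfrac12)(\tau_n^{-1}-1).
\end{align}
Eigenmode $n$ therefore admits an estimate beyond the SQL precisely when
\begin{align}
\label{eq:threshold}
\tau_n>\frac{2\nu+1}{2\nu+2}.
\end{align}

\section{Measurements that reach the limit}
\label{sec:attain}

We use the linearized, resonantly driven fast cavity of Ref.~\cite{Kohler}, with half-linewidth $\kappa$, mean photon number $\bar n$, and measurement strength $\mu=4\bar n/\kappa$.
The cooperativities are $C_j=\mu g_j^2/\Gamma_j$.
The amplitude quadrature of the incoming probe exerts the force $\hat F(t)$.
Its phase quadrature adds a noise $\hat Z(t)$ to the homodyne signal $\hat S=\hat x+\hat Z$, with $[\hat Z(t),\hat F(t')]=i\delta(t-t')$.
For a coherent probe, $\hat F$ and $\hat Z$ have spectral densities $\mu/2$ and $1/2\mu$.

Solving the linear equations of motion gives
\begin{align}
\label{eq:signal}
\hat S&=\hat x^0+\hat n,\\
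\hat n(t)&=\hat Z(t)+\int_0^tdt'\,\chi(t-t')\hat F(t'),
\end{align}
where $\chi=2\Im G$ and $G(t)=\sum_jg_j^2e^{-s_jt}$.
For $t>t'$, direct evaluation yields
\begin{align}
\label{eq:opposite}
[\hat x^0(t),\hat x^0(t')]=i\chi(t-t')=-[\hat n(t),\hat n(t')].
\end{align}
This cancellation is the known origin of the dissipative quantum limit in force sensing~\cite{KhaliliZeuthen,Khalili}.
Here it tells us which probe state to use.

\subsection{Squeezed probe and homodyne detection}

Write $\omega_j=\omega_0+\delta_j$.
The narrow-band limit is $\omega_0\to\infty$ at fixed $\delta_j$ and $\Gamma_j$, with $\kappa\gg\omega_0$.
Choose filters $u_j(t)$ equal to $e^{i\omega_0t}$ times fixed smooth envelopes, such that $\hat b[u_j]$ approximates $\hat Y_j$.
The filtered displacement is $\hat x^0[u_j]=\hat b[u_j]+\hat b[u_j^*]^\dagger$, and the second term has squared norm
\begin{align}
\int\dw\,w(\omega)|\tilde u_j(-i\omega)|^2.
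\end{align}
The two factors are centered at $\pm\omega_0$, so this vanishes as $\omega_0\to\infty$ by dominated convergence.
We can therefore choose a sequence of envelopes and frequencies along which $\hat x^0[u_j]\to\hat Y_j$ for all $j$.
Below, `small correction' means a real-linear recombination of quadratures that tends to the identity along this sequence.

The matrix $\mat K_{jk}=[\hat Y_j,\hat Y_k^\dagger]$ is positive definite.
By Eq.~\eqref{eq:opposite}, the probe operators $\hat N_j=\hat n[u_j]$ satisfy $[\hat N_j,\hat N_k^\dagger]\to-\mat K_{jk}$ and $[\hat N_j,\hat N_k]\to0$.
Up to a small correction, obtained by symplectic orthogonalization, they can be written as
\begin{align}
\label{eq:probe}
\hat N_j=\sum_k(\mat K^{1/2})_{jk}\hat d_k^\dagger,
\end{align}
where the $\hat d_k$ are exactly canonical Bogoliubov modes of the incoming light.

Prepare the probe in the vacuum of these modes.
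This is a squeezed state of at most $2N$ ordinary temporal modes, since the $\hat d_k$ have $2N$ real quadratures.
Take $\est a_j=\hat S[u_j]$, with a small correction to remove the residual bias.
Then $\langle\hat N_j\hat N_j^\dagger\rangle\to0$, and so
\begin{align}
\langle|\Delta\est a_j|^2\rangle\to\langle\Delta\hat Y_j\Delta\hat Y_j^\dagger\rangle .
\end{align}
By Eq.~\eqref{eq:Yvar}, this one measurement approaches Eq.~\eqref{eq:main} for all oscillators at once.

At a common temperature, $\mat K=\T^{-1}$, and other states of the $\hat d_k$ give other covariances.
The first term of Eq.~\eqref{eq:region} is the thermal noise in $\hat{\bm Y}$.
What remains is exactly the uncertainty relation for the corresponding quadratures of $\hat{\bm N}$, and Gaussian states approach every covariance allowed by that relation.
Every real $\mat V$ satisfying Eq.~\eqref{eq:region} can thus be approached, including equality in Eq.~\eqref{eq:subSQL} for all $n$ simultaneously.

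Loss between the cavity and the detector, with efficiency $\epsilon>0$, adds a variance $(1-\epsilon)\|u_j\|^2/2\epsilon\mu$.
The covariance of $\hat{\bm N}$ in the states above does not depend on $\mu$, so this contribution vanishes for a sufficiently bright probe, at the price of stronger squeezing.
Loss inside or before the cavity is not removed in this way.

\subsection{Transfer of the state to light}

The reflected field contains both $\hat S$ and $\hat F$, because its amplitude quadrature is unaffected by the oscillators.
Consequently,
\begin{align}
\hat S(t)-\int_0^tdt'\,\chi(t-t')\hat F(t')=\hat x^0(t)+\hat Z(t)
\end{align}
is an operator of the reflected light.
Use a coherent probe and filters for which $\hat x^0[u_j]\to\hat A_j$.
The shot noise $\|u_j\|^2/2\mu$ vanishes if $\mu$ grows fast enough along the sequence.
After a small correction, we obtain $N$ optical modes whose characteristic function converges pointwise to that of $\mathcal E(\rho)$.
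Their state then converges to $\mathcal E(\rho)$ in trace norm~\cite{Cushen}, and a Gaussian unitary on the light isolates them for any further measurement.

\section{Two-mode state estimation}
\label{sec:two}

Consider two oscillators with common $\Gamma$ and $\nu$, splitting $\delta$, and weights $p_j=g_j^2/g^2$, where $g^2=g_1^2+g_2^2$.
The bright and dark modes are coupled at the rate $J=\sqrt{p_1p_2}\,|\delta|$.
Define
\begin{align}
R=\sqrt{\Gamma^2+\delta^2},\qquad R_J=\sqrt{\Gamma^2+4J^2}.
\end{align}
The spectrum $w$ factorizes with
\begin{align}
h(s)=g\sqrt\Gamma\,\frac{s+R_J/2-i(p_1\omega_2+p_2\omega_1)}{(s+s_1^*)(s+s_2^*)},
\end{align}
and Eq.~\eqref{eq:diag} gives
\begin{align}
(\T^{-1})_{jj}=p_j+(1-p_j)\frac{R_J+\Gamma}{R_J-\Gamma}.
\end{align}
Since $\tau_1=1$, the trace shows that the dark mode has $\tau_2=(R_J-\Gamma)/(R_J+\Gamma)$.
The minimum imprecision is
\begin{align}
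\label{eq:twomin}
\Delta n_j^{\min}=\frac12+(\nu+1)\frac{2(1-p_j)\Gamma}{R_J-\Gamma}.
\end{align}
For equal couplings, Eq.~\eqref{eq:threshold} shows that both eigenmodes can be retrodicted beyond the SQL if and only if
\begin{align}
\delta^2>8(2\nu+1)(\nu+1)\,\Gamma^2 .
\end{align}

We now compare with the constant coherent probe and optimal filters of Ref.~\cite{Kohler}, taking $\nu=0$ and $\epsilon=1$ as in the two-mode optimization there.
In the rotating-wave approximation, Appendix~\ref{app:coherent} gives
\begin{align}
\label{eq:twocoh}
\Delta n_j^\text{coh}=\frac12+\frac{1+(1+C)^2\Gamma^2/\delta^2}{2p_jC},
\end{align}
with $C=C_1+C_2$.
This is smallest at $C=R/\Gamma$, where its excess over the SQL is $\Gamma/[p_j(R-\Gamma)]$.
For identical, well-resolved oscillators, the optimum is $C_1\approx|\delta|/2\Gamma$, which is the law observed numerically in Ref.~\cite{Kohler}.

Using $R_J^2-\Gamma^2=4p_1p_2(R^2-\Gamma^2)$, the ratio of excess noises is the same for both oscillators,
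\begin{align}
\label{eq:ratio}
\frac{\min_C\Delta n_j^\text{coh}-1/2}{\Delta n_j^{\min}-1/2}=2\,\frac{R+\Gamma}{R_J+\Gamma}\ge2.
\end{align}
For equal couplings, it is exactly two at every splitting.
For well-resolved oscillators, it tends to $g_1/g_2+g_2/g_1$, which can be arbitrarily large.
As an example, $g_1=10g_2$ and $\delta=100\,\Gamma$ give $\Delta n_2=1.52$ for the best coherent probe, compared with $\Delta n_2^{\min}=0.61$.

The limit also lies beyond passive state transfer, such as red-sideband pulses~\cite{Palomaki,Lammers}.
For $\Gamma\ll J$, the attenuator loses a fraction $1-\tau_2\approx\Gamma/J$ of the dark mode.
Appendix~\ref{app:passive} shows that any passive scheme loses at least $(1/2+\pi/4)\Gamma/J$ to leading order, however it is modulated.

\section{Limits on the number of oscillators}
\label{sec:many}

Let $N$ oscillators with common $\Gamma$ and $\nu$ lie in a band of width $W$, with arbitrary positions and couplings.
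We bound the transmissivities using rational functions, following the method of Beckermann and Townsend for Cauchy-like matrices~\cite{Beckermann}.

The map $y\mapsto(\int y\phi_k)_k$ has singular values $\sqrt{\tau_n}\le1$.
Choose points $z_1,\dots,z_n$ in the right half-plane and set
\begin{align}
\mathcal B(s)=\prod_{l=1}^n\frac{s-z_l}{s+z_l^*}.
\end{align}
The functions with $\tilde y=\mathcal B\tilde y'$ form a subspace of codimension $n$.
On it, $\|y\|=\|y'\|$ and $\int y\phi_k=\mathcal B(s_k)\int y'\phi_k$.
The min-max principle therefore gives
\begin{align}
\label{eq:blaschke}
\tau_{n+1}\le\max_k|\mathcal B(s_k)|^2 .
\end{align}

Placing every $z_l$ at the band center, with real part $R_W/2$ and $R_W=\sqrt{\Gamma^2+W^2}$, yields
\begin{align}
\tau_{n+1}\le\left(\frac{R_W-\Gamma}{R_W+\Gamma}\right)^n .
\end{align}
For $n=1$, this is an equality for two identical oscillators at the band edges.
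At fixed $W/\Gamma$, the noise of the worst eigenmode thus grows at least exponentially with $N$.

Spreading the $z_l$ across the band gives the exact law for large $N$.
At fixed $\Lambda=2\pi N\Gamma/W$, Appendix~\ref{app:comb} proves
\begin{align}
\label{eq:law}
\lim_{N\to\infty}\inf\frac1N\sum_j\Delta n_j=\frac12+(\nu+1)\Bigl(\frac{e^\Lambda-1}{\Lambda}-1\Bigr).
\end{align}
The infimum is over all frequencies, couplings, and unbiased protocols, and includes the narrow-band limit.
It is approached by a uniform comb with equal couplings.
For $\Lambda\ll1$, the least possible mean excess over the SQL is $(\nu+1)\pi N\Gamma/W$.

The total transmissivity $\tr\T$ obeys a further exact relation, valid for any $N$ and unequal linewidths.
Regard the lineshapes as a classical channel, which sends the label $j$ to a frequency distributed as $L_j\,d\omega/2\pi$.
Let $p_j=g_j^2/\sum_kg_k^2$, $\bar L=\sum_jp_jL_j$, and $D_j(q)=\E_j[\ln(L_j/q)]$ for a normalized density $q$.
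The Shannon capacity of this channel is~\cite{Gallager}
\begin{align}
I=\max_p\sum_jp_jD_j(\bar L)=\min_q\max_jD_j(q).
\end{align}

By Eq.~\eqref{eq:diag}, $\T_{jj}=p_je^{D_j(\bar L)}$, which is the weight in the Arimoto--Blahut iteration~\cite{Arimoto,Blahut}.
Jensen's inequality gives both $\ln\tr\T\ge\sum_jp_jD_j(\bar L)$ and $\T_{jj}\le p_je^{D_j(q)}\E_j[q/\bar L]$.
Since $\sum_jp_j\E_j[q/\bar L]=1$, optimizing $p$ in the first and $q$ in the second yields
\begin{align}
\sup_{g_1,\dots,g_N}\tr\T=e^{I}.
\end{align}
The effective number of quantum modes that one cavity can deliver is thus the number of classically distinguishable lines in its spectrum.

\section{Conclusion}
\label{sec:conclusion}

In summary, we have derived a closed-form limit for simultaneous retrodiction that holds for every measurement through a shared cavity.
At a common temperature, it follows from an equivalent attenuator, which also fixes the precision available beyond the SQL and the number of oscillators that a given band can hold.
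A squeezed probe with homodyne detection approaches these limits and improves on the optimized coherent probe.

The lower bounds hold at all frequencies, whereas their attainment has been shown only in the narrow-band limit, with lossless injection of the probe.
We have not determined the rate of convergence or the optimum at a fixed amount of squeezing.
Those questions, and the extension to ensembles that mix positive- and negative-mass oscillators, remain open.

\appendix

\section{Imprecision of the coherent probe}
\label{app:coherent}

Take $\nu_j=0$, $\epsilon=1$, and a constant coherent probe.
In the rotating-wave approximation, Eq.~\eqref{eq:signal} gives $\est a_j=\hat b[u]+\hat Z[u]+\hat F[\beta]$, where $g_k\tilde u(s_k)=\delta_{jk}$ and
\begin{align}
\beta(t')=-i\int_{\max(t',0)}^\infty dt\,u(t)G(t-t').
\end{align}
Only $t'\ge0$ enters $\hat F[\beta]$.
For $t'<0$, the constraints imply $\beta(t')=-ig_je^{s_jt'}$, which has squared norm $g_j^2/\Gamma_j$.
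Parseval's theorem then gives
\begin{align}
\int_0^\infty dt'\,|\beta|^2=\int\dw|\tilde u(i\omega)\mathcal G(i\omega)|^2-\frac{g_j^2}{\Gamma_j},
\end{align}
with $\mathcal G(s)=\sum_kg_k^2/(s+s_k^*)$.

Adding the symmetrized bath noise from Eq.~\eqref{eq:W}, the shot noise, and the backaction, we find
\begin{align}
\Delta n_j=\int\dw|\tilde u|^2\Bigl[\frac w2+\frac1{2\mu}+\frac\mu2|\mathcal G|^2\Bigr]-\frac{1+C_j}2 .
\end{align}
Since $w=2\Re\mathcal G(i\omega)$, the bracket equals $|h|^2$ with $h=(1+\mu\mathcal G)/\sqrt{2\mu}$.
This function has no zeros in $\Re s\ge0$, because $\Re\mathcal G>0$ there.
By Eq.~\eqref{eq:diag}, the optimal filters give
\begin{align}
\label{eq:cohN}
\Delta n_j^\text{coh}=\frac{\Pi_j}{2C_j}\Bigl|1+\sum_k\frac{C_k\Gamma_k}{s_j+s_k^*}\Bigr|^2-\frac{1+C_j}2
\end{align}
for any $N$.
For two equally damped oscillators, the first term is $[(1+C_j)^2+(1+C)^2\Gamma^2/\delta^2]/2C_j$, and Eq.~\eqref{eq:twocoh} follows.

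\section{Loss in passive state transfer}
\label{app:passive}

A passive apparatus is a linear, number-conserving network that exchanges excitations with the bright mode, with arbitrary time dependence.
Follow one excitation that starts in the dark mode, and let $r(t)$ and $z(t)$ be the magnitudes of its dark and bright amplitudes.
Passivity requires $r^2+z^2\le1$.
The apparatus does not couple to the dark mode, so $-\dot r\le Jz+\Gamma r/2$.

The fraction lost to the baths is $\ell=\Gamma\int_0^\infty dt\,(r^2+z^2)$.
This is finite, so $r$ passes through every value in $(0,1)$, and
\begin{align}
\ell\ge\frac\Gamma J\int_0^1dr\min_{0\le z\le\sqrt{1-r^2}}\frac{r^2+z^2}{z+\Gamma r/2J}.
\end{align}
As $\Gamma/J\to0$, the integrand increases to $2r$ for $r\le1/\sqrt2$ and to $1/\sqrt{1-r^2}$ otherwise.
By monotone convergence, the integral tends to $1/2+\pi/4$.

\section{Limit of many oscillators}
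\label{app:comb}

By Eq.~\eqref{eq:common} and Sec.~\ref{sec:attain}, Eq.~\eqref{eq:law} is equivalent to $\inf\tr\T^{-1}/N\to(e^\Lambda-1)/\Lambda$.

For the lower bound, use units with $W=1$, so that $\Gamma=\Lambda/2\pi N$.
Fix $\vartheta>0$ and $x\in(0,1)$, and set $\sigma=\vartheta^2$ and $n=\lfloor xN\rfloor$.
Widen the band by $\vartheta$ on each side, divide it into $n$ equal cells with midpoints $\Omega_l$, and choose $z_l=\sigma+i\Omega_l$.
For $N$ large enough that $\Gamma<2\sigma$,
\begin{align}
-\ln|\mathcal B(s_k)|^2=\sum_{l=1}^n\int_{\sigma-\Gamma/2}^{\sigma+\Gamma/2}\frac{2\zeta\,d\zeta}{(\omega_k-\Omega_l)^2+\zeta^2}.
\end{align}
This is a Riemann sum.
As $N\to\infty$, it converges uniformly over $\omega_k$ in the band to
\begin{multline}
\frac{x\Lambda}{2\pi(1+2\vartheta)}\int\frac{2\sigma\,d\Omega}{(\omega_k-\Omega)^2+\sigma^2}\\
\ge\frac{x\Lambda}{1+2\vartheta}\,\frac2\pi\arctan\frac1\vartheta,
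\end{multline}
where the integral covers the widened band, which contains $|\Omega-\omega_k|\le\vartheta$.
Using Eq.~\eqref{eq:blaschke} and letting $\vartheta\to0$, any sequence of configurations satisfies $\liminf\tau^{-1}_{\lfloor xN\rfloor+1}\ge e^{x\Lambda}$.
Fatou's lemma then gives
\begin{align}
\liminf\frac{\tr\T^{-1}}N\ge\int_0^1dx\,e^{x\Lambda}=\frac{e^\Lambda-1}\Lambda .
\end{align}

For the upper bound, take equal couplings and a comb of spacing $\delta=W/N$, so that $\Lambda=2\pi\Gamma/\delta$.
Adding oscillators increases both $\Pi_j$ and $H_j$, so each is bounded by its value for an infinite comb.
Euler's product gives
\begin{align}
\Pi_j\le\prod_{k\ge1}\Bigl(1+\frac{\Gamma^2}{k^2\delta^2}\Bigr)^2=\frac{4\sinh^2(\Lambda/2)}{\Lambda^2}.
\end{align}
Poisson summation over the infinite comb gives
\begin{align}
\sum_kL_k(\omega)=\frac{2\pi}\delta\,\frac{1-e^{-\Lambda}}{|1-e^{-\Lambda/2}e^{-2\pi i(\omega-\omega_j)/\delta}|^2}.
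\end{align}
Expanding the logarithm of the denominator, and using $\E_j[e^{-i(\omega-\omega_j)t}]=e^{-\Gamma|t|/2}$, shows that its average is $2\ln(1-e^{-\Lambda})$.
Hence $e^{H_j}\le\Lambda/(1-e^{-\Lambda})$.
Multiplying the two bounds,
\begin{align}
(\T^{-1})_{jj}\le\frac{e^\Lambda-1}\Lambda
\end{align}
for every $j$ and $N$, which completes the proof of Eq.~\eqref{eq:law}.

As an independent check, consider the oscillator at the center of a long comb at zero temperature.
With $C_k=2/\Lambda$, the sum in Eq.~\eqref{eq:cohN} tends to $\coth(\Lambda/2)$, giving $\Delta n_j^\text{coh}\to(e^\Lambda-1)/\Lambda-1/2$.
This agrees with Eq.~\eqref{eq:main} for that oscillator.
In this special case the coherent probe is already optimal, as suggested by impedance-matched comb memories~\cite{Afzelius}.

\end{document}
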